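\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{Exchange-driven noncoplanar state of the 2D Hubbard antiferromagnet
at low doping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hole-pocket theory of the 2D Hubbard model at low doping $x$,
keeping the exchange part of the magnon-mediated interaction. This part is of
the same order, $x^2$, as the usual mean-field energy. We prove that in
Hartree-Fock theory there is no direct transition from the N\'eel state to a
planar spiral. For every mass ratio $m_\parallel/m_\perp\ge1$, the expected
transition lies inside an interval of couplings where a noncoplanar state is
lower, by an energy of order $x^2$, than the N\'eel state and all planar
spirals, whatever their Fermi surfaces. This state has two diagonal wave
vectors proportional to $\sqrt{x}$ and keeps its main peak at $(\pi,\pi)$.
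Outside a narrow range of couplings we also find the best planar state
exactly. Its Fermi surface is an ellipse.
\end{abstract}
\maketitle

How N\'eel order responds to the first few holes is one of the oldest questions
about the cuprates and about the 2D Hubbard model that is used to describe
them. At low doping $x$ the holes occupy small pockets around
$(\pi/2,\pm\pi/2)$, and each hole acts as a dipole that twists the staggered
magnetization. Shraiman and Siggia showed that these dipoles can align and
produce a planar spiral~\cite{ss}. Both the energy gained and the kinetic
energy paid scale as $x^2$, so the outcome depends on a dimensionless coupling
$z$ that stays finite as $x\to0$.

Chubukov and Musaelian~\cite{cm} obtained N\'eel order for $z<1$ and phase
separation for $z>2$. In between they found an out-of-plane stiffness of the
spiral proportional to $1-2/z$. They concluded that the spiral turns into a
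narrow cone, whose opening angle and wave vector both scale as $\sqrt x$. Later
work did not confirm this~\cite{sk,ks,bruegger,ms}. In particular, Milstein and
Sushkov~\cite{ms} found a factor $1-1/z$ in the squared out-of-plane frequency,
which makes the spiral stable. In the phase diagram that resulted, the N\'eel
state passes directly into the planar spiral at $z=1$.

In this paper we show that the direct transition disappears once the exchange
(Fock) energy of the holes is included. We first derive a sharp lower bound on
the energy of all planar states. We then construct a noncoplanar Slater
determinant, with two wave vectors of order $\sqrt x$, and prove that it lies
{\em below every planar state} on both sides of the expected transition. The
result holds for every mass ratio $m_\parallel/m_\perp\ge1$ and survives a
contact interaction between the holes. A state of the kind proposed in
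Ref.~\cite{cm} is thus obtained from a different mechanism, and it already
appears at $z<1$, where the N\'eel state has been regarded as stable.

The closest earlier calculation is that of Kotov and Sushkov~\cite{ks}. They
evaluated the exchange energy of the fully polarized spiral numerically, and the
exchange self-energy analytically for round pockets. They used these to discuss
the compressibility and the long-wavelength stability of the spiral, and did not
consider modulations on the scale of the Fermi momentum. Br\"ugger {\em et
al.}~\cite{bruegger} worked without magnon exchange between the holes and left
open whether a strongly twisted cone can have lower energy. We borrow three
ideas from other problems. An ellipsoidal Fermi surface is a standard
variational ansatz for dipolar gases~\cite{miyakawa}. The potential of an
ellipse for the kernel $k_1^2/k^2$ was studied by complex-variable methods in
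dislocation theory~\cite{ellipse}. Our trial orbitals are those of an Overhauser
spin-density wave~\cite{overhauser}. A related preference for finite wave
vectors is known in itinerant ferromagnets, where it arises at second order in
the interaction~\cite{bkv}.

Our starting point is the standard low-doping
Hamiltonian~\cite{ss,bruegger,ms}. Let the coordinates $\xi_1,\xi_2$ run along
the lattice diagonals, and let $h_j$ annihilate a hole in pocket $j=1,2$. The
hole has a pseudospin $\uparrow,\downarrow$ that labels its sublattice, and
${\bf S}_j=h_j^\dagger\boldsymbol\tau h_j$, where $\boldsymbol\tau$ are the Pauli
matrices. The energy density is
\begin{equation}
{\cal H}=\frac{\rho_s}{2}\sum_{a=x,y}(\nabla\Omega_a)^2
+\sum_j\Big[h_j^\dagger\epsilon_jh_j+g\sum_{a=x,y}S^a_j\,\partial_j\Omega_a
+G\,n_{j\uparrow}n_{j\downarrow}\Big].
\label{ham}
\end{equation}
Here $\Omega_a$ are the rotation angles of the staggered magnetization, and a
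planar spiral has constant $\nabla\Omega_a$. The dispersion is
$\epsilon_1=k_1^2/2m_\perp+k_2^2/2m_\parallel$ with $m_\parallel\ge m_\perp$,
and $\epsilon_2$ follows by interchanging the axes. The usual model has $G=0$.
We keep $G$ to show that the result does not rely on the short-range part of the
interaction. For the states considered below, the terms of higher order in
$\Omega$ carry higher powers of $x$.

Magnons are much faster than holes as $x\to0$, so $\Omega$ can be eliminated
without retardation~\cite{ks}. Each Fourier component with ${\bf q}\ne0$ gives
the normal-ordered interaction
$-(g^2/2\rho_s)\sum_a|\sum_j\hat q_jS_j^a({\bf q})|^2$. The optimal uniform
gradient gives $-(g^2/2\rho_s)\sum_{a,j}\langle S^a_j\rangle^2$, where $a=x,y$
in both sums. We choose units in which $2\sqrt{m_\perp m_\parallel}=1$ and write
\begin{equation}
\epsilon_1=Ak_1^2+\frac{k_2^2}{A},\qquad
A=\sqrt{\frac{m_\parallel}{m_\perp}},\qquad
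z=\frac{g^2}{2\pi\rho_s},\qquad y=z+\frac{G}{4\pi}.
\end{equation}

We compare Hartree-Fock states, without coherence between the pockets, in which
$({\bf k},\uparrow)$ in pocket $j$ is mixed only with
$({\bf k}+{\bf q}_j,\downarrow)$. We call the states with
${\bf q}_1={\bf q}_2=0$ {\em planar}. They include the N\'eel state and the
planar spirals in any direction, with arbitrary polarization and occupation
numbers. In a {\em twisted} state ${\bf q}_j$ is nonzero and points along axis
$j$. In both cases the pockets couple to different components of $\nabla\Omega$,
and their energies add. It is therefore enough to study pocket 1.

Let $n$ be the hole density in this pocket and $\nu_\uparrow({\bf k})$,
$\nu_\downarrow({\bf k})$ the momentum distributions. Let $n\zeta_\perp$ and
$n\zeta_z$ be the magnitudes of the $xy$ and $z$ parts of
$\langle{\bf S}\rangle$. By Wick's theorem the energy density is
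$\pi n^2(e+y-z)$, where
\begin{equation}
e=\frac{1}{\pi n^2}\int_k\epsilon_1\nu
+\frac{4z}{n^2}\int_k\int_{k'}W({\bf k}-{\bf k}')\,
\nu_\uparrow({\bf k})\nu_\downarrow({\bf k}')
-y\zeta_\perp^2-(y-z)\zeta_z^2 .
\label{func}
\end{equation}
Here $\int_k=\int d^2k/(2\pi)^2$, $\nu=\nu_\uparrow+\nu_\downarrow$, and
$W({\bf k})=k_1^2/k^2$. The second term is the exchange energy. If it is dropped
and $G=0$, the N\'eel state has $e=1$ and the polarized spiral has $e=2-z$. With
$n=x/2$ their energies then differ by
$\pi x^2(1-z)/4\sqrt{m_\perp m_\parallel}$, as in Ref.~\cite{cm}, so our $z$ is
theirs.

It is convenient to set ${\bf k}=\sqrt{2\pi n}\,(u_1\sqrt r,\,u_2/\sqrt r)$,
with $r$ to be fixed shortly. Then $\int\nu\,d^2u=2\pi$, and $n$ drops out of
$e$. The kernel depends only on the polar angle $\varphi$ in the ${\bf u}$
plane, $W=r^2\cos^2\varphi/(r^2\cos^2\varphi+\sin^2\varphi)$. Its angular
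averages are
\begin{equation}
\bar W\equiv\langle W\rangle_\varphi=\frac{r}{1+r},\qquad
\kappa\equiv\langle W\cos2\varphi\rangle_\varphi=\bar W(1-\bar W).
\label{avg}
\end{equation}

We begin with two simple planar states, in which $b$ bands fill a disc in the
${\bf u}$ plane. The N\'eel state has $b=2$, and the fully polarized spiral has
$b=1$. The first two terms of (\ref{func}) add up to $(Ar+1/Ar)/b+z\bar W$. This
is smallest at the unique positive root of
\begin{equation}
Ar^2+bz\bar W^2=1/A ,
\label{root}
\end{equation}
which satisfies $r<1$ and hence $\bar W<1/2$. At this root we define
\begin{equation}
F=z\bar W,\qquad \sigma=\frac{bz\kappa}{2},\qquad w=\sqrt{1+\sigma^2}.
\label{defs}
\end{equation}
Equation (\ref{root}) then says that $Ar=w-\sigma$ and $1/Ar=w+\sigma$. Unless
$b$ is left general, unprimed symbols refer to $b=2$ and primed ones to $b=1$.
The two energies are
\begin{equation}
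e_N=w+F,\qquad e_S=2w'+F'-y .
\label{ens}
\end{equation}

Our first result is that no other planar state does better, except possibly in a
narrow range of $y$. For a planar state let $1\ge\nu_+\ge\nu_-\ge0$ be the
eigenvalues of the $2\times2$ density matrix at ${\bf k}$, and let
$\zeta=n^{-1}\int_k(\nu_+-\nu_-)$. We claim that for $y\ge z/2$
\begin{align}
e&\ge e_N+(y_--y)\,\zeta^2 &&(z\le2),\label{lowN}\\
e&\ge e_S+(y-y_+)(1-\zeta^2) &&(z\le4),\label{lowS}
\end{align}
where
\begin{equation}
y_-=w-\big(\sqrt{w+F}-\sqrt w\,\big)^2,\qquad
y_+=2w'+F'-\sqrt{(w'+F'/2)(w'+3F'/2)} .
\label{ypm}
\end{equation}
Thus the lowest planar energy, $e_{\rm pl}$, is exactly $e_N$ for $y\le y_-$ and
exactly $e_S$ for $y\ge y_+$.

To prove this we first separate the terms that depend on the pseudospin
${\bf s}({\bf k})$, whose length is $\nu_+-\nu_-$. Since $W$ is even,
$4\nu_\uparrow({\bf k})\nu_\downarrow({\bf k}')$ can be replaced in (\ref{func})
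by $\nu({\bf k})\nu({\bf k}')-s^z({\bf k})s^z({\bf k}')$. The terms quadratic in
$s^z$ then have the kernel $-(zW+y-z)$, whose modulus is at most $y$ when
$y\ge z/2$. The pseudospin terms are therefore no smaller than
$-y[\zeta_\perp^2+(n^{-1}\int_k|s^z|)^2]$. By the triangle inequality for the
vectors $(s^x,s^y,|s^z|)$, this is at least $-y\zeta^2$. Hence
$e\ge J-y\zeta^2$, where, for either value of $b$,
\begin{equation}
J=\frac1\pi\int[(w-\sigma)u_1^2+(w+\sigma)u_2^2]\,\nu\,d^2u
+\frac{z}{4\pi^2}\iint W({\bf u}-{\bf u}')\,\nu({\bf u})\nu({\bf u}')\,
d^2u\,d^2u' .
\label{J}
\end{equation}

Next we write $J$ as an average of one-dimensional problems. For each direction
$0\le\varphi<\pi$, let $t$ and $p$ be the components of ${\bf u}$ along and
across it. Two points determine a line, and
$d^2u\,d^2u'=|t-t'|\,dt\,dt'dp\,d\varphi$ (the Blaschke-Petkantschin formula).
We share the kinetic energy among the directions with the same weight
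$W(\varphi)$ as the exchange energy:
\begin{equation}
(\alpha,\beta,f)=\frac{W(\varphi)}{\bar W}
\Big(w-\frac{bF}{2},\;w+\frac{bF}{2},\;F\Big).
\label{abf}
\end{equation}
By (\ref{avg}),
$\langle\alpha t^2+\beta p^2\rangle_\varphi=(w-\sigma)u_1^2+(w+\sigma)u_2^2$.
Also $\alpha\ge0$ for $bz\le4$, because $F<z/2$ and $w\ge1$. We obtain
$J=\langle J_\varphi\rangle_\varphi$ with
\begin{equation}
J_\varphi=\frac1\pi\int dp\,\Big\{\int(\alpha t^2+\beta p^2)\,\nu\,dt
+\frac f4\iint|t-t'|\,\nu(t,p)\nu(t',p)\,dt\,dt'\Big\}.
\label{Jphi}
\end{equation}

On each line put $2\ell_\pm(p)=\int\nu_\pm dt$, so that $\ell_+\ge\ell_-$. At
fixed $\ell_\pm$ the expression in braces is smallest when $\nu_\pm$ fill the
intervals $|t|<\ell_\pm$. For the first term this is the bathtub principle. For
the second, write $|t-t'|=\int_0^\infty(1-{\bf 1}_{|t-t'|<L})\,dL$, and apply
the Riesz rearrangement inequality and then the bathtub principle to each of the
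four products $\nu_\pm\nu_\pm$~\cite{liebloss}. The braces are thus at least
$\frac23C+2\beta p^2(\ell_++\ell_-)$, where
\begin{equation}
C=(\alpha+f)\ell_+^3+\tfrac32f\ell_+^2\ell_-+(\alpha+\tfrac32f)\ell_-^3 .
\end{equation}
Define $0\le\lambda<1$ by $(1+\lambda)^2=(\alpha+2f)/(\alpha+f)$. Comparing
coefficients gives the identity
\begin{equation}
\frac{C}{\alpha+f}=(\ell_++\lambda\ell_-)^3+(1-\lambda)(1+\lambda)^2\ell_-^3
+\tfrac32\lambda^2\ell_-(\ell_+-\ell_-)^2 .
\label{cubic}
\end{equation}
We drop the last term, which is nonnegative. Since
$\ell_++\ell_-=(\ell_++\lambda\ell_-)+(1-\lambda)\ell_-$, what remains splits
into two problems of the same form. For any $X(p)\ge0$ and $\gamma>0$,
\begin{equation}
\frac1\pi\int\Big(\frac23\gamma X^3+2\beta p^2X\Big)dp\ge
\frac{2\sqrt{\beta\gamma}}{\pi^2}\Big(\int X\,dp\Big)^2 .
\label{semi}
\end{equation}
Indeed, the left side is convex in $X$, and at fixed $\int X\,dp$ it is minimized
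by the semicircle $\gamma X^2=\max(\mu-\beta p^2,0)$, which gives equality.

We apply (\ref{semi}) to $X=\ell_++\lambda\ell_-$ with $\gamma=\alpha+f$, and,
with weight $1-\lambda$, to $X=\ell_-$ with $\gamma=\alpha+2f$. Using
$\int\ell_\pm dp=\pi(1\pm\zeta)/2$, we find
\begin{align}
J_\varphi&\ge\tfrac12\sqrt{\beta(\alpha+f)}\,
\Big\{[1+\lambda+(1-\lambda)\zeta]^2+(1-\lambda^2)(1-\zeta)^2\Big\}\nonumber\\
&=(1-\zeta^2)\sqrt{\beta(\alpha+2f)}+2\zeta^2\sqrt{\beta(\alpha+f)} .
\label{Jbound}
\end{align}
The right side is proportional to $W(\varphi)$, so the average over $\varphi$
just removes the factor $W/\bar W$ in (\ref{abf}). For $b=2$ this gives
$J\ge(1-\zeta^2)(w+F)+2\zeta^2\sqrt{w(w+F)}$, which is (\ref{lowN}). For $b=1$
it gives (\ref{lowS}), and the claim is proved.

As a by-product, the inverse compressibility of the spiral at $G=0$ vanishes
where $e_S=0$, that is, at $z=\min_r(1+r)(Ar+1/Ar)$. This equals $3.61$ for
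round pockets and tends to the mean-field value $2$ as $A\to\infty$. The
direction of the shift agrees with Ref.~\cite{ks}.

We come now to the main point, the instability of the N\'eel state at a finite
wave vector. From here on $b=2$. Let $D$ be the unit disc in the ${\bf u}$
plane, and let $\langle\dots\rangle$ denote the average over it. In our scaled
variables the Hartree-Fock dispersion is
\begin{equation}
\tilde\epsilon({\bf u})=(w-\sigma)u_1^2+(w+\sigma)u_2^2+z\Phi({\bf u}),\qquad
\Phi({\bf u})=\frac1\pi\int_DW({\bf u}-{\bf u}')\,d^2u' .
\end{equation}
For ${\bf u}\in D$, integration along the chords through ${\bf u}$ gives
$\Phi=\langle W(1-p^2+t^2)\rangle_\varphi=\bar W+\kappa(u_1^2-u_2^2)$. We
therefore write, for all ${\bf u}$,
\begin{equation}
\Phi=\bar W+\kappa\,[u_1^2-u_2^2-R({\bf u})],\qquad
\tilde\epsilon=F+wu^2-\sigma R({\bf u}),
\label{disp}
\end{equation}
with $R=0$ in $D$. The dispersion is exactly parabolic below the Fermi level.
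If it were parabolic above it too, the static susceptibility would be flat up to
$2k_F$, as it is without exchange. The function $R$ lifts this degeneracy.

To find $R$ outside $D$, put $Z=ru_1+iu_2$, so that $W={\rm Re}\,(ru_1/Z)$. For
real $r$ and $\rho$, the quantity $Z'=ru_1'+\rho u_2'$ has a semicircular
distribution of radius $\sqrt{r^2+\rho^2}$ on $D$. It follows that
\begin{equation}
\Big\langle\frac1{Z-Z'}\Big\rangle=\frac2Y,\qquad
\Big\langle\frac{u_1'}{Z-Z'}\Big\rangle=\frac r{Y^2},\qquad
Y=Z+\sqrt{Z^2-r^2-\rho^2}.
\label{cauchy}
\end{equation}
We continue these formulas analytically, first to $\rho=i$ at large $Z$ and then
in $Z$ to all ${\bf u}$ outside $D$. In the elliptic coordinates
\begin{equation}
u_1=(\cosh\eta+r^{-1}\sinh\eta)\cos\psi,\qquad
u_2=(\cosh\eta+r\sinh\eta)\sin\psi,\qquad\eta\ge0,
\label{ell}
\end{equation}
one has $Y=(1+r)e^{\eta+i\psi}$, and so
$\Phi=2\bar Wu_1e^{-\eta}\cos\psi-\bar W^2e^{-2\eta}\cos2\psi$. We insert this in
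(\ref{disp}), collect the coefficients of $\cos^2\psi$ and $\sin^2\psi$, and use
$1-e^{-2\eta}=2e^{-\eta}\sinh\eta$. The result is
\begin{equation}
R=(1+r)^2\sinh^2\eta\,\Big(\frac{\cos^2\psi}{r^2}-\sin^2\psi\Big)
=(u_1-e^{-\eta}\cos\psi)^2(1-r^2\tan^2\psi).
\label{R}
\end{equation}
At $r=1$ this reproduces the self-energy of Ref.~\cite{ks}. The important
feature is the sign: $R>0$ near axis 1. Exchange lowers the empty states,
relative to the parabola, along the very direction in which this pocket couples
to the spins.

This suggests a twisted state with the scaled wave vector ${\bf u}_0=(2,0)$, the
diameter of the Fermi sea. For every ${\bf u}\in D$ we occupy the two orbitals
\begin{equation}
\cos\vartheta\,|{\bf u},\uparrow\rangle
+\sin\vartheta\,|{\bf u}+{\bf u}_0,\downarrow\rangle,\qquad
\cos\vartheta\,|-{\bf u},\downarrow\rangle
+\sin\vartheta\,|-{\bf u}-{\bf u}_0,\uparrow\rangle,
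\label{trial}
\end{equation}
where $\vartheta=\vartheta({\bf u})$. They are orthonormal because $D$ and
$D\pm{\bf u}_0$ do not overlap. The state has uniform density, $\zeta_z=0$ and
$\zeta_\perp=\langle\sin2\vartheta\rangle$. Equation (\ref{func}) gives
\begin{equation}
e-e_N=2\big\langle[\tilde\epsilon({\bf u}+{\bf u}_0)-\tilde\epsilon({\bf u})]
\sin^2\vartheta\big\rangle-y\langle\sin2\vartheta\rangle^2+\delta .
\label{diff}
\end{equation}
Here $\delta$ is the part of the exchange energy that is bilinear in the changes
of $\nu_\uparrow$ and $\nu_\downarrow$. Since $0\le W\le1$, it obeys
$|\delta|\le4z\langle\sin^2\vartheta\rangle^2$.

Let $v=1+u_1$. By (\ref{disp}), the square bracket in (\ref{diff}) equals
$4wv-\sigma R({\bf u}+{\bf u}_0)$. We choose $\vartheta=c\chi$ with
$\chi=\min(1/v,M)$. At fixed $M$ and small $c$,
\begin{equation}
e-e_N=2c^2\big[4w\langle v\chi^2\rangle-\sigma\langle R\chi^2\rangle
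-2y\langle\chi\rangle^2\big]+O(c^4).
\label{second}
\end{equation}
We show below that $R\ge0$ on $D+{\bf u}_0$, so each average converges
monotonically as $M\to\infty$. Since $\langle1/v\rangle=2$, the bracket tends to
$8(w-\theta\sigma-y)$, where
\begin{equation}
\theta=\tfrac18\big\langle R({\bf u}+{\bf u}_0)/v^2\big\rangle .
\end{equation}
For $y>w-\theta\sigma$ we can therefore fix a large $M$, and then a small $c$,
such that $e<e_N$. Neither constant depends on the doping. For comparison, a
uniform polarization of the same ellipse changes $e$ by $(w-y)\zeta^2$, and
helps only when $y>w$.

It remains to bound $\theta$ from below. In this paragraph ${\bf u}$ runs over
the shifted disc $D+{\bf u}_0$, on which $v=u_1-1$ and $|u_2|<u_1$. Because
$r\le1$, Eq.~(\ref{ell}) implies
\begin{equation}
r|\tan\psi|\le\frac{|u_2|}{u_1},\qquad
1+rv\le1+r(\cosh\eta-1)+\sinh\eta\le e^\eta .
\end{equation}
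The second form of (\ref{R}) then gives
\begin{equation}
\frac{R}{v^2}\ge\Big(1-\frac{u_2^2}{u_1^2}\Big)\Big(1+\frac{r}{1+rv}\Big)^2 .
\label{Rlow}
\end{equation}
We treat the first factor as a weight. An elementary integration gives
$\langle u_2^2/u_1^2\rangle=7-4\sqrt3$, so the total weight is
$4\sqrt3-6>0.928$. By Jensen's inequality $\langle u_2^2/u_1\rangle\ge1/8$, so
the weighted mean of $v$ is at most $(8-4\sqrt3-\frac18)/(4\sqrt3-6)<1.021$. The
second factor in (\ref{Rlow}) is convex and decreasing in $v$. Using Jensen's
inequality again, and then $r/(1+1.021r)\ge\bar W-0.021\bar W^2$ with
$\bar W<1/2$, we get
\begin{equation}
\theta\ge\frac{0.928}{8}\Big(1+\frac{r}{1+1.021r}\Big)^2\ge0.115\,(1+\bar W)^2 .
\end{equation}
This is our second result. For any $z>0$ and $A\ge1$, a twisted state has lower
energy than the N\'eel state whenever
\begin{equation}
y>y_c\equiv w-0.115\,(1+\bar W)^2\sigma .
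\label{yc}
\end{equation}

We next show that this happens before any planar spiral can compete:
\begin{equation}
z/2<y_c<\min(1,y_-)\qquad\text{for all }A\ge1\text{ and }0<z\le3/2 .
\label{order}
\end{equation}
Since $\sigma\le z/4$, we have $y_c>0.9>z/2$. The inequality $y_c<1$ follows
from $w\le1+\sigma^2/2$ and
$\sigma/2\le\frac34\bar W(1-\bar W)<0.115(1+\bar W)^2$. Finally,
$\sigma=F(1-\bar W)$, so $y_c<y_-$ is equivalent to
\begin{equation}
0.115\,PH>1,\qquad P=(1+\bar W)^2(1-\bar W),\qquad
H=\big(\sqrt{1+w/F}+\sqrt{w/F}\,\big)^2 .
\label{PH}
\end{equation}
If $\bar W\le1/3$, then $P\ge1$ and $F\le1/2$. Hence $H>9.8$, and (\ref{PH})
holds. If $1/3<\bar W<1/2$, then $P\ge9/8$ and $F\le2/3$. The last bound is
immediate for $\bar W\le4/9$, while for $\bar W>4/9$ we have $r>4/5$ and
$F\le2\sigma=1/Ar-Ar<9/20$. Hence $H>7.87$ and $0.115\,PH>1.01$. This proves
(\ref{order}).

The main result now follows. Fix $0<z\le3/2$, and let $y_1$ be the largest $y$
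at which $e_{\rm pl}=e_N$. This is where a calculation restricted to planar
states would place the transition. By (\ref{lowN}) and (\ref{lowS}),
$y_-\le y_1\le y_+$. Since $e_{\rm pl}$ cannot increase with $y$, it equals $e_N$
throughout $y_c<y\le y_1$, and there the twisted state is strictly lower. For a
fixed state, (\ref{func}) is linear in $y$ and $z$ with slopes bounded by one,
so $e_{\rm pl}$ is continuous and the strict inequality persists beyond $y_1$.
Therefore {\em a twisted state lies below all planar states for $y_c<y<y_2$,
where $y_c<y_1<y_2$}. The comparison holds for each pocket separately. However
the holes are divided between the pockets, the energy gain is at least
$\frac12\pi x^2(e_{\rm pl}-e)$.

The same is true in the usual one-parameter model, $G=0$ and $y=z$. Let $z_1$ be
the largest coupling such that $e_{\rm pl}=e_N$ for all $z\le z_1$. A uniform
polarization must not lower the energy there, so
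$z_1\le w\le\sqrt{1+z_1^2/16}$, which gives $z_1<1.04$. Also $z_1\ge y_-(z_1)$,
since otherwise (\ref{lowN}) would extend the N\'eel range beyond $z_1$. By
(\ref{order}), $z_1>y_c(z_1)$. The twisted state thus wins in an open interval
around $z_1$. Moreover, since $y_c<1$, the N\'eel state fails already at some
$z<1$.

Explicit numbers follow from (\ref{root}), (\ref{ypm}) and (\ref{yc}). Near
$z=1$, round pockets have $y_c\approx0.971$ and $y_-\approx0.991$, so the
interval contains $0.972\le z\le0.990$. For $m_\parallel=4m_\perp$ it contains
$0.982\le z\le1.002$. In both cases it continues up to $z_1$ and beyond.

Consider now the spin structure of the twisted state, with $n=x/2$ in each
pocket. The pseudospin of pocket $j$ rotates along axis $j$ with the wave number
$q=2\sqrt{\pi rx}$. It induces
$\partial_j\Omega_a=-(g/\rho_s)\langle S^a_j\rangle$. Up to two constant phases,
the unit vector ${\bf N}$ of the staggered magnetization is
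\begin{equation}
N^x+iN^y=\frac{g\zeta_\perp}{4\rho_s}\sqrt{\frac{x}{\pi r}}\,
\big(e^{iq\xi_1}+e^{iq\xi_2}\big),\qquad N^z=1-O(x).
\label{texture}
\end{equation}
This is a noncoplanar superposition of two narrow cones that run along the two
lattice diagonals. The elastic structure factor has the relative weight $1-O(x)$
at $(\pi,\pi)$. It also has four satellites of weight $O(x)$ at
$(\pi,\pi)+q(\pm1,\pm1)/\sqrt2$. The state proposed in Ref.~\cite{cm} has the
same scaling with $x$, but a single wave vector along a crystal axis.

In summary, we have included the exchange energy in the low-doping theory, found
the best planar state exactly outside $y_-<y<y_+$, and shown that the
noncoplanar state (\ref{texture}) lies below all planar states on both sides of
the expected transition. In that interval the unrestricted Hartree-Fock ground
state of (\ref{ham}) is neither the N\'eel state nor a planar spiral.

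We close with the limits of the result and its relation to experiment. We have
taken the pocket Hamiltonian as given and, like Ref.~\cite{cm}, treated $z$ and
the masses as input. The interval we can guarantee is narrow, and we do not
recover the instability over the whole range $1<z<2$. We have also not
identified the absolute minimum: another wave vector, or another modulated
state, coplanar or not, may be lower than (\ref{trial}). Correlations beyond
Hartree-Fock, including pairing~\cite{sk}, are not suppressed by a power of $x$
and could shift or close the interval. For La$_{2-x}$Sr$_x$CuO$_4$ the estimate
is $z\approx1.3$--$1.5$~\cite{ms}, well above the couplings covered by our
explicit bounds at $G=0$. In a clean compound closer to the threshold, the state
(\ref{texture}) would show up as weak satellites around a strong commensurate
peak, with a displacement growing as $\sqrt x$ and an intensity growing as $x$.

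\end{document}
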